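\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\op}{\mathcal{O}}
\newcommand{\Sch}{\mathcal{S}(\mathbb{R}^2)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{The Sine--Gordon stress tensor: a short proof of\\ renormalisation, convergence and conservation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fr\"ob and Cadamuro renormalised $\partial_\mu\phi\,\partial_\nu\phi$ and the stress tensor of the massless Sine--Gordon model for $\beta^2<4\pi$, summed the perturbation series for their expectation values, and found the correction that makes the stress tensor conserved. We give a short proof of these results in Euclidean and Minkowski signature, under the original hypotheses. Every estimate comes from one pointwise majorant, obtained by applying Hadamard's inequality to a Cauchy determinant. The Minkowski case is reached by Taylor's formula in the angle of Wick rotation. This step also controls a pole on the light cone which the original estimates do not cover.
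\end{abstract}

\section{Introduction}

The massless Sine--Gordon model describes a scalar field in two dimensions with Euclidean action
\begin{equation}
S[\phi]=\int\Big[\tfrac12\,\partial\phi\cdot\partial\phi-g\,(V_\beta+V_{-\beta})\Big]\dd^2x,\qquad V_{\pm\beta}=\ee^{\pm\ii\beta\phi},
\end{equation}
where $g\in\Sch$ switches the interaction off at infinity. We stay in the finite regime
\[
0<a\equiv\frac{\beta^2}{4\pi}<1,
\]
in which the interaction only has to be normal-ordered. The expansion in $g$ is then the partition function of a neutral Coulomb gas. Deutsch and Lavaud~\cite{DL} and Fr\"ohlich~\cite{F} estimated it with Cauchy's determinant formula. Bahns and Rejzner~\cite{BR} used such determinants in light cone coordinates to sum the series for the S-matrix in Minkowski space-time, and with Fredenhagen~\cite{BFR} they constructed the local algebras.

Operators quadratic in $\partial\phi$ are more singular. Fr\"ob and Cadamuro~\cite{FC} treated $\op_{\mu\nu}\equiv\partial_\mu\phi\,\partial_\nu\phi$ and the stress tensor in both signatures, confirming a prediction of the form factor programme~\cite{BK}, and later derived a quantum energy inequality~\cite{FC2}. In Euclidean signature, Karrila, Virtanen and Webb~\cite{KVW} obtained operator product expansions of derivative fields in bounded domains, using Onsager inequalities and refinements of the moment bounds of~\cite{GP,JSW}. Gubinelli and Paulovics~\cite{GuP} constructed composite observables of the massive Euclidean model by stochastic analysis.

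In this paper we reprove the six theorems of~\cite{FC}, without using any result from there. The original proof expands the Cauchy determinant over permutations and estimates each type of term in turn, separately in the two signatures and, in Minkowski space-time, component by component. We replace these estimates by two steps.
\begin{enumerate}
\item Hadamard's inequality bounds the determinant by a product in which the positive charges are decoupled. This one majorant serves for both signatures, for the removal of the cutoffs, and for the sum over all orders (Lemmas~\ref{lem:point} and~\ref{lem:int}).
\item If time is rotated by an angle $\theta$ away from the real axis, the Euclidean estimates survive with a loss of only $1/\sin\theta$. Taylor's formula of second order in $\theta$ absorbs this loss (Lemma~\ref{lem:rot}).
\end{enumerate}
Both steps adapt classical ideas. Hadamard's inequality has long been applied to Fredholm determinants and to fermionic perturbation series~\cite{C}. Complex metrics were used by Zimmermann~\cite{Z} and by Lowenstein and Speer~\cite{LS} to carry Euclidean power counting over to Minkowski momentum space. The Taylor argument is modelled on the usual construction of boundary values of holomorphic functions~\cite[Sec.~3.1]{H}. The regulators, the counterterms and the algebra behind the conservation law are those of~\cite{FC}.

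To state the results, let $\eta=\operatorname{diag}(\tau^2,1)$, with $\tau=1$ in Euclidean and $\tau=\ii$ in Minkowski signature. Write $\bar A_{\mu\nu}\equiv A_{\mu\nu}-\frac12\eta_{\mu\nu}\tr A$ for the traceless part of a tensor. The stress tensor and its corrected version are
\begin{equation}
T_{\mu\nu}\equiv\bar\op_{\mu\nu}+g\,\eta_{\mu\nu}(V_\beta+V_{-\beta}),\qquad
\hat T_{\mu\nu}\equiv\bar\op_{\mu\nu}+\Big(1-\frac{\beta^2}{8\pi}\Big)g\,\eta_{\mu\nu}(V_\beta+V_{-\beta}).
\end{equation}
Free expectation values $\langle\,\cdot\,\rangle^{\Lambda,\epsilon}$, time-ordered in Minkowski signature, are computed by Wick's theorem from the propagator
\begin{equation}\label{eq:prop}
G(x,y)=-\frac1{4\pi}h(x-y)-\frac1{2\pi}\ln\Lambda+W(x,y).
\end{equation}
Here $\Lambda$ is the IR cutoff, the logarithmic kernel $h$ contains the UV cutoff $\epsilon$, and $W$ describes the state. Local operators are normal-ordered with respect to the first term of~\eqref{eq:prop}, and we choose units in which the normal-ordering scale is $1$. For signs $\sigma_j=\pm1$ with total charge $Q\equiv\sum_{j=1}^n\sigma_j$, the renormalised expectation value is
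\begin{equation}\label{eq:ren}
\Big\langle\op_{\mu\nu}(z)\prod_{j=1}^nV_{\sigma_j\beta}(x_j)\Big\rangle^{\Lambda,\epsilon}
+\frac a{4\pi}\,c_{\mu\nu}\sum_{k=1}^n\delta(z-x_k)\,\Big\langle\prod_{j=1}^nV_{\sigma_j\beta}(x_j)\Big\rangle^{\Lambda,\epsilon},
\end{equation}
with constants $c_{\mu\nu}$ that depend only on $\epsilon$. Products of vertex operators alone receive no counterterm. We denote the limits $\Lambda,\epsilon\to0$ by $\langle\,\cdot\,\rangle_{\rm ren}$, and define interacting expectation values by the Gell-Mann--Low formula
\begin{equation}\label{eq:GML}
\langle A\rangle_{\rm int}\equiv\frac{\sum_{n\ge0}S_n(A)}{\sum_{n\ge0}S_n(1)},\qquad
S_n(A)\equiv\frac{\tau^n}{n!}\sum_{\sigma\in\{\pm1\}^n}\Big\langle A\prod_{j=1}^nV_{\sigma_j\beta}(g)\Big\rangle_{\rm ren}.
\end{equation}

In Euclidean signature, $W=0$ and $h(x)=h^{\rm E}_\epsilon(x)\equiv\ln(|x|^2+\epsilon^2)$.

\begin{theorem}[Renormalisation, Euclidean signature]\label{thm:1}
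Let $\beta^2<4\pi$ and $c_{\mu\nu}=-4\pi\,\delta_{\mu\nu}\ln\epsilon$. Then~\eqref{eq:ren} converges to a tempered distribution as $\Lambda,\epsilon\to0$, and the limit is zero unless $Q=0$. With $T_{\mu\nu}$ in place of $\op_{\mu\nu}$, the limit exists with or without the counterterms, and it is zero unless $|Q|\le1$.
\end{theorem}

\begin{theorem}[Convergence, Euclidean signature]\label{thm:2}
In the setting of Theorem~\ref{thm:1}, let $f,g\in\Sch$ and let $A$ be one of $1$, $V_{\pm\beta}(f)$, $\op_{\mu\nu}(f)$, $T_{\mu\nu}(f)$, $\hat T_{\mu\nu}(f)$. There are constants $K\ge1$, depending on $g$ and $\beta$, and $C_f$, depending on $f$, such that (with $S_{-1}\equiv0$)
\begin{equation}\label{eq:bound}
|S_{2m-1}(A)|+|S_{2m}(A)|\le C_f\,K^m\,(m!)^{\frac{\beta^2}{2\pi}-2}\qquad(m\ge0).
\end{equation}
Both series in~\eqref{eq:GML} therefore converge absolutely. If $g\ge0$, the denominator is at least $1$, so that $|\langle A\rangle_{\rm int}|$ is at most the sum over $m$ of the right-hand side of~\eqref{eq:bound}.
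\end{theorem}

\begin{theorem}[Conservation, Euclidean signature]\label{thm:3}
In the setting of Theorem~\ref{thm:2}, with $g\ge0$,
\begin{equation}\label{eq:cons}
\big\langle\hat T_{\mu\nu}(\partial^\mu f)\big\rangle_{\rm int}=-\big\langle(V_\beta+V_{-\beta})(f\,\partial_\nu g)\big\rangle_{\rm int}.
\end{equation}
In particular, the left-hand side is zero if $g$ is constant on the support of $f$.
\end{theorem}

In Minkowski signature, $h(x)=\ln[(x^1)^2+(\epsilon+\ii|x^0|)^2]$, and $W$ is a real, smooth, symmetric bisolution of the wave equation. Then~\eqref{eq:prop} is the regularised time-ordered two-point function of a general quasi-free Hadamard state.

\begin{theorem}[Renormalisation, Minkowski signature]\label{thm:4}
Let $\beta^2<4\pi$ and $c_{\mu\nu}=4\pi\ii\,[\eta_{\mu\nu}\ln(2\epsilon)+\delta^0_\mu\delta^0_\nu]$. For every $W$, the conclusions of Theorem~\ref{thm:1} hold, with the limits taken in $\mathcal D'$.
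\end{theorem}

\begin{theorem}[Convergence, Minkowski signature]\label{thm:5}
In the setting of Theorem~\ref{thm:4}, suppose that
\begin{enumerate}
\item the derivatives of $W$ of order at most two are polynomially bounded, and
\item $\sum_{j,k=1}^n\sigma_j\sigma_kW(x_j,x_k)\ge0$ for all configurations with $Q=0$.
\end{enumerate}
Then the limits are tempered, and~\eqref{eq:bound} holds for all $f,g\in\Sch$, with $K$ depending on $g,\beta,W$ and $C_f$ on $f,\beta,W$. If $g$ is replaced by $\lambda g$ with $|\lambda|$ small enough, the denominator in~\eqref{eq:GML} has modulus at least $\frac12$, so that $|\langle A\rangle_{\rm int}|$ is at most twice the sum over $m$ of the right-hand side of~\eqref{eq:bound}.
\end{theorem}

\begin{remark}
The bounds in~\cite{FC} have the form $C\sum_mm^2K^m(m!)^{-\gamma}$, with $\gamma=\min(1,2-2a)$ in Euclidean and $\gamma=1-a$ in Minkowski signature. Both follow from~\eqref{eq:bound}, where $\gamma=2-2a$. The smallness condition is the one imposed there. The series for $\op_{\mu\nu}$ is written in~\cite{FC} with $(-\ii)^n$, which makes no difference because only even $n$ contribute. The vertex terms of the stress tensor are computed there with $\ii^n$, as in~\eqref{eq:GML}.
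\end{remark}

\begin{theorem}[Conservation, Minkowski signature]\label{thm:6}
In the setting of Theorem~\ref{thm:5}, equation~\eqref{eq:cons} holds whenever the denominator in~\eqref{eq:GML} is non-zero. In particular, $\langle\hat T_{\mu\nu}(\partial^\mu f)\rangle_{\rm int}=0$ if $g$ is constant on the support of $f$.
\end{theorem}

We use the following conventions. Contractions and $\Box\equiv\tau^{-2}\partial_0^2+\partial_1^2$ refer to $\eta$, while $|x|$ is always the Euclidean norm. We write $X=(x_1,\dots,x_n)$, and $F_j\equiv F(z-x_j)$ for a function $F$ on $\mathbb R^2$. Unmarked derivatives of functions of $(z,X)$ act on $z$. Pointwise statements hold almost everywhere. Constants $C$ depend only on $\beta$ (and on $W$ in Section~\ref{sec:M}), while $C_n$ may also depend on $n$. For a function $\psi$ of several points, let $\rho$ be the product of the factors $1+|x|$ over these points, and set
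\begin{equation}
\|\psi\|_N\equiv\max_{|\alpha|\le2}\,\sup\rho^N|\partial^\alpha\psi|,\qquad\text{so that}\qquad\|\psi\otimes\psi'\|_N\le\|\psi\|_N\|\psi'\|_N.
\end{equation}
We call $\psi\in C^2$ \emph{admissible} if all these norms are finite.

As in~\cite{FC}, the cutoffs $\Lambda$ and $\epsilon$ are removed order by order. We do not address the adiabatic limit or the range $\beta^2\ge4\pi$.

\section{Euclidean case}\label{sec:E}

\subsection{Preliminaries}

Wick's theorem states that $\langle\ee^{\ii\phi(J)}\rangle=\ee^{-\frac12(J,GJ)}$, and normal ordering deletes $h$ from the contractions of an operator with itself. Take $J=\beta\sum_j\sigma_j\delta_{x_j}+s\,\partial_\mu\delta_z+s'\partial_\nu\delta_z$. The value at $s=s'=0$ and the mixed derivative there give
\begin{equation}\label{eq:wick}
\begin{split}
\Big\langle\prod_jV_{\sigma_j\beta}(x_j)\Big\rangle^{\Lambda,\epsilon}&=\Lambda^{aQ^2}E,\qquad E\equiv\exp\Big[a\sum_{j<k}\sigma_j\sigma_kh(x_j-x_k)\Big],\\
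\Big\langle\op_{\mu\nu}(z)\prod_jV_{\sigma_j\beta}(x_j)\Big\rangle^{\Lambda,\epsilon}&=-\frac a{4\pi}\Lambda^{aQ^2}E\sum_{j,k}\sigma_j\sigma_k\,\partial_\mu h_j\,\partial_\nu h_k.
\end{split}
\end{equation}

We estimate these expressions for a family of kernels that connects the two signatures. For $0\le\theta\le\frac\pi2$ and $0\le\epsilon\le1$, put $\tau=\ii\ee^{-\ii\theta}$, $\eta=\operatorname{diag}(\tau^2,1)$ and
\begin{equation}
h_{\theta,\epsilon}(x)\equiv\ln\zeta_++\ln\zeta_-,\qquad\zeta_\pm\equiv\epsilon+\sgn(x^0)\,(\tau x^0\mp\ii x^1).
\end{equation}
Since $\operatorname{Re}\zeta_\pm\ge0$, we can use principal logarithms, and $h_{\theta,\epsilon}(x)$ is continuous in $(\theta,\epsilon)$ for almost every $x$. The Minkowski kernel is $h_{0,\epsilon}$. In terms of $u\equiv x^0-x^1$ and $v\equiv x^0+x^1$,
\begin{equation}\label{eq:zeta}
|\zeta_+|^2=(\epsilon+|x^0|\sin\theta)^2+(x^0\cos\theta-x^1)^2\ge u^2\cos^2\tfrac\theta2+v^2\sin^2\tfrac\theta2,
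\end{equation}
and the same lower bound holds for $\zeta_-$ with $u$ and $v$ exchanged. Hence
\begin{equation}\label{eq:lower}
|\zeta_+|^2\ge\tfrac12u^2,\qquad|\zeta_-|^2\ge\tfrac12v^2,\qquad|\zeta_\pm|^2\ge|uv|\sin\theta,\qquad|x|\sin\tfrac\theta2\le|\zeta_\pm|\le1+2|x|.
\end{equation}
With $\kappa(x)\equiv|uv|^{-1/2}$, it follows that
\begin{equation}\label{eq:h}
(1+|h|)^2\le C(1+|x|)^2\kappa,\qquad|\partial_\mu h|\le\frac{2\kappa}{\sqrt{\sin\theta}}.
\end{equation}
The Euclidean kernel $h^{\rm E}_\epsilon$ differs from $h_{\pi/2,\epsilon}$ by at most $\ln2$, agrees with it for $\epsilon=0$, and has gradient at most $2/|x|\le2\kappa$. It therefore satisfies~\eqref{eq:h} with $\theta=\frac\pi2$.

For $\epsilon>0$, the function $h_{\theta,\epsilon}$ is continuous and solves $\Box h=0$ away from the line $x^0=0$, across which $\partial_0h$ jumps by $4\tau\epsilon/((x^1)^2+\epsilon^2)$. Together with a direct differentiation of $h^{\rm E}_\epsilon$, this gives
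\begin{equation}\label{eq:box}
\Box h=\frac{4\pi}\tau\,\delta_\epsilon,\qquad
\delta_\epsilon=\frac{\epsilon\,\delta(x^0)}{\pi((x^1)^2+\epsilon^2)}\ \text{ for }h_{\theta,\epsilon},\qquad
\delta_\epsilon=\frac{\epsilon^2}{\pi(|x|^2+\epsilon^2)^2}\ \text{ for }h^{\rm E}_\epsilon.
\end{equation}
Both $\delta_\epsilon$ are probability measures that tend to $\delta$, so $\Box h=4\pi\tau^{-1}\delta$ at $\epsilon=0$.

We now construct the majorant. Reversing all signs does not change $E$, so we may assume $Q\ge0$. Let $m$ be the number of positive charges, let $u_{jk},v_{jk}$ be the coordinates of $x_j-x_k$, and define
\begin{equation}
M\equiv\prod_{j:\,\sigma_j=1}\Big(1+\sum_{k:\,\sigma_k=-1}u_{jk}^{-2}\Big)^{a/2}\Big(1+\sum_{k:\,\sigma_k=-1}v_{jk}^{-2}\Big)^{a/2}.
\end{equation}

\begin{lemma}\label{lem:point}
For all the kernels $h_{\theta,\epsilon}$ and $h^{\rm E}_\epsilon$ we have $|E|\le C_n\rho^{C_n}M$, uniformly in $\theta$ and $\epsilon$. If $Q=0$ and $\epsilon=0$, then $|E|\le2^mM$.
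\end{lemma}

\begin{proof}
It suffices to treat $h_{\theta,\epsilon}$, for which $|E|=\prod_\pm\prod_{j<k}|\zeta_\pm(x_j-x_k)|^{a\sigma_j\sigma_k}$. Let first $Q=0$. For distinct complex numbers $p_j$, Cauchy's formula gives
\begin{equation}\label{eq:CH}
\prod_{j<k}|p_j-p_k|^{\sigma_j\sigma_k}=\bigg|\det\Big(\frac1{p_j-p_k}\Big)_{\sigma_j=1,\,\sigma_k=-1}\bigg|\le\prod_{j:\,\sigma_j=1}\Big(\sum_{k:\,\sigma_k=-1}|p_j-p_k|^{-2}\Big)^{1/2},
\end{equation}
where the last step is Hadamard's bound of a determinant by the product of the lengths of its rows. Label the points in order of increasing $x^0$, and put $p_j^\pm=j\epsilon+\tau x_j^0\mp\ii x_j^1$. For $j>k$, the difference $p_j^\pm-p_k^\pm$ is $\zeta_\pm(x_j-x_k)$ with $\epsilon$ replaced by $(j-k)\epsilon$. By~\eqref{eq:zeta}, this replacement multiplies the modulus by a factor between $1$ and $n$, and for $\epsilon=0$ it does nothing. Applying~\eqref{eq:CH} to $p^+$ and $p^-$ and using the first two bounds in~\eqref{eq:lower}, we get $|E|\le n^{n^2}2^mM$ in general and $|E|\le2^mM$ for $\epsilon=0$.

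If $Q>0$, add negative charges at the points $(ld,0)$, $l=1,\dots,Q$, where $d=1+2\max_j|x_j|$. Every separation involving a new point has $|u|,|v|\ge1$. So the new factors $|\zeta_\pm|$ in $|E|$ lie between $\frac12$ and $C_nd$, and each sum in $M$ grows by at most $Q$. The neutral case now gives the claim.
\end{proof}

\begin{lemma}\label{lem:int}
Let $J$ be $1$, $\kappa_j$, or $\kappa_j\kappa_k$ with $j\ne k$. Then
\begin{equation}
\int MJ\,\rho^{-4}\dd^2z\dd X\le C^{m+1}(m!)^{2a}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Let $w$ be the probability measure $\dd s/[\pi(1+s^2)]$ on $\mathbb R$. Since $(1+|x|)^{-4}\dd^2x\le C\dd w(u)\dd w(v)$ and there are at most $2m+1$ points, we may integrate all the coordinates $u$ and $v$ against $w$.

Fix $p>1$ with $b\equiv ap<1$, and let $s_k$ be at most $m$ real numbers. In the following sum we separate the terms with $|s-s_k|<1/m$ by subadditivity of $t^{b/2}$, and apply Jensen's inequality to the rest:
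\begin{equation}
\int\Big(1+\sum_k(s-s_k)^{-2}\Big)^{b/2}\dd w(s)\le m\int_{|t|<1/m}\frac{\dd t}{|t|^b}+\Big(1+m\int_{|t|\ge1/m}\frac{\dd t}{t^2}\Big)^{b/2}\le Cm^b.
\end{equation}
With the negative charges held fixed, $M^p$ is a product of $2m$ such functions, each of a different variable. Therefore $\|M\|_{L^p}\le C^mm^{2am}\le(C\ee^2)^m(m!)^{2a}$.

The integral of $J$ over $z$ factorises into a $u$ part and a $v$ part. If $J=1$ or $J=\kappa_j$, both are bounded. Otherwise each has the form
\[
\int|s-s_1|^{-1/2}|s-s_2|^{-1/2}\dd w(s)\le C\ln\big(2+|s_1-s_2|^{-1}\big),
\]
which lies in $L^q(w\otimes w)$ for every $q<\infty$. H\"older's inequality completes the proof.
\end{proof}

\subsection{Proof of theorem~\ref{thm:1} (Renormalisation)}\label{sec:Eren}

The counterterms are needed for the terms with $j=k$ in~\eqref{eq:wick}. We compute them in both signatures at once.

\begin{lemma}\label{lem:self}
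Let $h=h^{\rm E}_\epsilon$ or $h=h_{0,\epsilon}$, with $c_{\mu\nu}$ as in Theorem~\ref{thm:1} or~\ref{thm:4} respectively. Then
\begin{equation}\label{eq:R}
\partial_\mu h\,\partial_\nu h=R_{\mu\nu}+c_{\mu\nu}\delta+r_{\mu\nu},\qquad R_{\mu\nu}\equiv-\partial_\mu\partial_\nu h+\tfrac14\eta_{\mu\nu}\Box(h^2),
\end{equation}
where $|r_{\mu\nu}(\chi)|\le C\epsilon^{1/3}\|\chi\|_{C^1}$.
\end{lemma}

\begin{proof}
Differentiating $\ee^h$ twice gives $\partial_\mu h\,\partial_\nu h+\partial_\mu\partial_\nu h=2\eta_{\mu\nu}\ee^{-h}+I_{\mu\nu}$. Here $I=0$ in the Euclidean case, while in the Minkowski case the term $2\ii\epsilon|x^0|$ of $\ee^h$ produces $I_{\mu\nu}=4\pi\ii\,\delta^0_\mu\delta^0_\nu\,\delta_\epsilon$. We eliminate $\ee^{-h}$ by taking the trace, and insert $\partial h\cdot\partial h=\frac12\Box(h^2)-h\Box h$ and~\eqref{eq:box}:
\[
\partial_\mu h\,\partial_\nu h-R_{\mu\nu}=\tfrac12\eta_{\mu\nu}\big[(1-h)\Box h-\tr I\big]+I_{\mu\nu}=
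\begin{cases}2\pi\,\delta_{\mu\nu}(1-h)\,\delta_\epsilon&\text{(Euclidean)},\\
2\pi\ii\,(\eta_{\mu\nu}h+2\delta^0_\mu\delta^0_\nu)\,\delta_\epsilon&\text{(Minkowski)}.\end{cases}
\]
Substituting $x=\epsilon y$, we find $\int h\,\delta_\epsilon=2\ln\epsilon+1$ in the first case and $\int h\,\delta_\epsilon=2\ln\epsilon+2\ln2$ in the second. So the measure on the right has total mass $c_{\mu\nu}$. Since $|\chi(\epsilon y)-\chi(0)|\le C|\epsilon y|^{1/2}\|\chi\|_{C^1}$, replacing $\chi$ by $\chi(0)$ causes an error of at most $C\epsilon^{1/2}(1+|\ln\epsilon|)\|\chi\|_{C^1}$.
\end{proof}

By Lemmas~\ref{lem:point} and~\ref{lem:int}, the terms $E\,r_{\mu\nu}(z-x_j)$ are $O(\epsilon^{1/3})$ on every admissible $\psi(z,X)$. Apart from them, \eqref{eq:ren} equals $\Lambda^{aQ^2}B_{\mu\nu}$, where
\begin{equation}\label{eq:B}
B_{\mu\nu}\equiv-\frac a{4\pi}\Big[\sum_jE\,R_{\mu\nu}(z-x_j)+\sum_{j\ne k}\sigma_j\sigma_k\,E\,\partial_\mu h_j\,\partial_\nu h_k\Big].
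\end{equation}
We call the terms of the two sums \emph{self terms} and \emph{pair terms}. Their values on $\psi$ are
\begin{equation}\label{eq:terms}
\int E\,\Big[-h_j\,\partial_\mu\partial_\nu\psi+\tfrac14\eta_{\mu\nu}h_j^2\,\Box\psi\Big]\dd^2z\dd X\qquad\text{and}\qquad\int E\,\partial_\mu h_j\,\partial_\nu h_k\,\psi\dd^2z\dd X.
\end{equation}
By~\eqref{eq:h} and Lemma~\ref{lem:point}, the integrands are bounded by $\epsilon$-independent multiples of $M\kappa_j\rho^{-4}$ and $M\kappa_j\kappa_k\rho^{-4}$. These are integrable by Lemma~\ref{lem:int}, so the limit $\epsilon\to0$ exists by dominated convergence. The same holds for $E$ itself.

The cutoff $\Lambda$ occurs only in the factor $\Lambda^{aQ^2}$. Hence the joint limit exists, and it vanishes unless $Q=0$. The vertex terms of $T_{\mu\nu}$ are given by the first line of~\eqref{eq:wick} with $n+1$ points and total charge $Q\pm1$. Finally, the counterterms enter $T_{\mu\nu}$ only through $\bar c_{\mu\nu}=0$. \qed

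\subsection{Proof of theorem~\ref{thm:2} (Convergence)}\label{sec:Econv}

Let $\epsilon=0$, $Q=0$ and $n=2m$. In~\eqref{eq:terms} we can now use $|E|\le2^mM$. There are $n^2$ terms in~\eqref{eq:B} and $1+|z-x_j|\le\rho$, so~\eqref{eq:h} and Lemma~\ref{lem:int} give
\begin{equation}\label{eq:main}
|E(\psi)|,\ |B_{\mu\nu}(\psi)|\le C^{m+1}(m!)^{2a}\|\psi\|_6
\end{equation}
for admissible functions $\psi$ of $X$ and of $(z,X)$, respectively.

For $A=1$ and $A=\op_{\mu\nu}(f)$, only $n=2m$ contributes to~\eqref{eq:GML}, with $\binom{2m}m$ choices of signs. For $A=V_{\pm\beta}(f)$, only $n=2m-1$ contributes, with $\binom{2m-1}m$ choices. Taking $\psi=f\otimes g^{\otimes n}$, we obtain
\begin{align*}
|S_{2m}(\op_{\mu\nu}(f))|&\le C^{m+1}(m!)^{2a-2}\,\|f\|_6\|g\|_6^{2m},\\
|S_{2m-1}(V_{\pm\beta}(f))|&\le m\,C^{m+1}(m!)^{2a-2}\,\|f\|_6\|g\|_6^{2m-1},
\end{align*}
and $S_{2m}(1)$ obeys the first bound without the factor $\|f\|_6$. The terms of order zero are $0$ or $1$, and for $m\ge1$ all prefactors except $\|f\|_6$ can be absorbed in $K^m$. The stress tensors are linear combinations of the $\op_{\mu\nu}(f)$ and $V_{\pm\beta}(fg)$. This proves~\eqref{eq:bound}, which is summable because $a<1$. If $g\ge0$, then $S_n(1)\ge0$ for all $n$, and $S_0(1)=1$. \qed

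\subsection{Proof of theorem~\ref{thm:3} (Conservation)}\label{sec:Econs}

For $\epsilon=0$ and any $\theta>0$, the integrals~\eqref{eq:terms} converge absolutely and define $B_{\mu\nu}$. We compute its divergence in this generality, using the identity
\begin{equation}\label{eq:div}
\partial^\mu\big(\partial_\mu\varphi\,\partial_\nu\chi+\partial_\nu\varphi\,\partial_\mu\chi-\eta_{\mu\nu}\,\partial\varphi\cdot\partial\chi\big)=\Box\varphi\,\partial_\nu\chi+\Box\chi\,\partial_\nu\varphi.
\end{equation}
It holds for distributions $\varphi$ and $\chi$ if near each point one of them is smooth.

\begin{lemma}\label{lem:ward}
Let $\epsilon=0$ and $0<\theta\le\frac\pi2$. For $f\in\Sch$ and admissible $\psi(X)$,
\begin{equation}\label{eq:ward}
\tau\,\bar B_{\mu\nu}(\partial^\mu f\otimes\psi)=-\sum_j\int E\,\Big[f(x_j)\,\partial^{x_j}_\nu\psi+\Big(1-\frac a2\Big)\partial_\nu f(x_j)\,\psi\Big]\dd X.
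\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:R} and~\eqref{eq:box}, $\partial^\mu\bar R_{\mu\nu}=-\frac12\partial_\nu\Box h=-2\pi\tau^{-1}\partial_\nu\delta$. The self terms therefore contribute $\frac a2\sum_j\int E\,\partial_\nu f(x_j)\,\psi\dd X$ to the left-hand side.

Since $\theta>0$, the kernel $h$ is smooth away from the origin. For distinct points we can thus do the $z$ integral in the pair terms by~\eqref{eq:div}, with $\varphi=h_j$ and $\chi=h_k$. As $\partial_\nu h$ is odd, they contribute
\[
a\sum_{j<k}\sigma_j\sigma_k\int E\,[f(x_j)-f(x_k)]\,\partial_\nu h(x_j-x_k)\,\psi\dd X=-\sum_j\int E\,\partial_\nu^{x_j}\big[f(x_j)\psi\big]\dd X.
\]
To justify this equality, replace $h$ by $h_{\theta,\epsilon}$ with $\epsilon>0$. Then $E$ is locally Lipschitz and the left-hand side is $\sum_j\int f(x_j)\,\psi\,\partial_\nu^{x_j}E\dd X$, so we can integrate by parts. By the last bound in~\eqref{eq:lower}, $[f(x_j)-f(x_k)]\,\partial_\nu h(x_j-x_k)$ is bounded uniformly in $\epsilon$. Lemmas~\ref{lem:point} and~\ref{lem:int} therefore allow the limit $\epsilon\to0$ on both sides. The two contributions add up to~\eqref{eq:ward}.
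\end{proof}

Take $\theta=\frac\pi2$ and $\psi=g^{\otimes n}$ in~\eqref{eq:ward}, multiply by $\tau^{n-1}/n!$, and sum over all signs with $Q=0$. By symmetry, the $n$ values of $j$ contribute equally, and so
\begin{equation}\label{eq:order}
S_n\big(\bar\op_{\mu\nu}(\partial^\mu f)\big)=-S_{n-1}\Big((V_\beta+V_{-\beta})\big(f\,\partial_\nu g+(1-\tfrac a2)\,g\,\partial_\nu f\big)\Big).
\end{equation}
Theorem~\ref{thm:2} allows us to sum over $n$. Since $a/2=\beta^2/(8\pi)$, the result is~\eqref{eq:cons}. If $g$ is constant on the support of $f$, then $f\,\partial_\nu g=0$. \qed

\section{Minkowski case}\label{sec:M}

\subsection{Preliminaries}

Now $h=h_{0,\epsilon}$, and the propagator~\eqref{eq:prop} contains $W$. Put
\[
\Omega\equiv\exp\Big[-\frac{\beta^2}2\sum_{j,k}\sigma_j\sigma_kW(x_j,x_k)\Big],\qquad\Phi(z)\equiv\sum_k\sigma_kW(z,x_k).
\]
The computation leading to~\eqref{eq:wick} now gives $\Lambda^{aQ^2}\Omega E$ for a product of vertex operators. The insertion of $\op_{\mu\nu}(z)$ multiplies this by $-\frac a{4\pi}\sum_{j,k}\sigma_j\sigma_k\,\partial_\mu h_j\,\partial_\nu h_k+Y_{\mu\nu}$, where
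\begin{equation}\label{eq:Y}
Y_{\mu\nu}\equiv a\sum_j\sigma_j\big(\partial_\mu h_j\,\partial_\nu\Phi+\partial_\nu h_j\,\partial_\mu\Phi\big)-\beta^2\,\partial_\mu\Phi\,\partial_\nu\Phi+\partial_\mu\partial'_\nu W(z,z')\big|_{z'=z}.
\end{equation}
Apart from the remainders of Lemma~\ref{lem:self}, the expression~\eqref{eq:ren} is therefore
\begin{equation}\label{eq:mink}
\Lambda^{aQ^2}\,\Omega\,(B_{\mu\nu}+E\,Y_{\mu\nu}).
\end{equation}

Lemmas~\ref{lem:point}--\ref{lem:self} and the first bound in~\eqref{eq:h} already cover $\theta=0$. The second bound in~\eqref{eq:h} degenerates there, so the pair terms need a further argument. Fix $j\ne k$ and $\mu,\nu$. For $(\theta,\epsilon)\ne(0,0)$, let $P_{\theta,\epsilon}$ be the function $E\,\partial_\mu h_j\,\partial_\nu h_k$ formed with $h=h_{\theta,\epsilon}$.

\begin{lemma}\label{lem:rot}
For admissible $\psi(z,X)$, the limits $\lim_{\epsilon\to0}P_{0,\epsilon}(\psi)$ and $\lim_{\theta\to0}P_{\theta,0}(\psi)$ exist and are equal. If $Q=0$, their modulus is at most $C^{m+1}(m!)^{2a}\|\psi\|_6$.
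\end{lemma}

\begin{proof}
Let $\epsilon>0$, let $t=(z^0,x_1^0,\dots,x_n^0)$ be the time variables, and let $D=\sum_lt_l\,\partial/\partial t_l$. In each region where the times have a fixed order, $P_{\theta,\epsilon}$ is $\tau^r$ times a function that depends on $\theta$ and $t$ only through $\tau t$, and does so holomorphically. Here $r$ is the number of zeros among the indices $\mu,\nu$. Since $\partial_\theta\tau=-\ii\tau$, we have
\[
\partial_\theta P_{\theta,\epsilon}=-\ii(D+r)P_{\theta,\epsilon}
\]
in each region. Both sides are polynomially bounded, because $|\zeta_\pm|\ge\epsilon$. The vector field $D$ is tangent to the walls $t_l=t_{l'}$ between the regions, so integrating by parts produces no boundary terms:
\[
\partial_\theta P_{\theta,\epsilon}(\psi)=P_{\theta,\epsilon}(L\psi),\qquad L\equiv\ii(D+n+1-r).
\]
The same holds with $L\psi$ in place of $\psi$. For $0\le\theta_0\le\frac\pi2$, Taylor's formula around the Euclidean angle thus reads
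\begin{equation}\label{eq:taylor}
P_{\theta_0,\epsilon}(\psi)=P_{\pi/2,\epsilon}\big(\psi+(\theta_0-\tfrac\pi2)L\psi\big)+\int_{\theta_0}^{\pi/2}(\theta-\theta_0)\,P_{\theta,\epsilon}(L^2\psi)\dd\theta.
\end{equation}
By~\eqref{eq:h} and $\theta\le\frac\pi2\sin\theta$, and by the definition of $L$, we have
\[
\theta\,|P_{\theta,\epsilon}|\le2\pi|E|\,\kappa_j\kappa_k,\qquad|L^l\psi|\le C(n+1)^2\rho^{-N}\|\psi\|_{N+2}\quad(l\le2,\ N\ge0).
\]
By Lemmas~\ref{lem:point} and~\ref{lem:int}, the integrands on the right of~\eqref{eq:taylor} therefore have an integrable majorant that is independent of $\theta$, $\theta_0$ and $\epsilon$. So the right-hand side is continuous in $(\theta_0,\epsilon)$ on all of $[0,\frac\pi2]\times[0,1]$. For $\theta_0>0$, dominated convergence also applies on the left, and~\eqref{eq:taylor} remains true at $\epsilon=0$. Both limits thus equal the right-hand side at $(0,0)$. If $Q=0$, we estimate this value by $|E|\le2^mM$ and Lemma~\ref{lem:int}.
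\end{proof}

\begin{remark}
At $\theta=0$, the pair terms cannot be estimated by absolute values, even after the $z$ integration. Let $f$ be supported in $y^0<z^0<x^0$ and put $F(u)=\frac12\int f\dd v$. Since $\partial_uh=1/(u-\ii\epsilon\sgn x^0)$, partial fractions give, in the limit $\epsilon\to0$,
\[
\int f(z)\,\partial_uh(z-x)\,\partial_uh(z-y)\dd^2z=\frac{-2\pi\ii\,F(u(x))}{u(x)-u(y)-\ii0}+\text{a smooth function}.
\]
This is not locally integrable across the light cone. The locally bounded estimate for the same integral in~\cite[Sec.~3.3]{FC} omits the pole. Lemma~\ref{lem:rot} shows that the theorems stated there are not affected.
\end{remark}

\subsection{Proof of theorem~\ref{thm:4} (Renormalisation)}\label{sec:Mren}

If $\psi$ is smooth with compact support, then $\Omega\psi$ is admissible. On this function, $E$, the self terms and the remainders converge as in Section~\ref{sec:Eren}, and the pair terms converge by Lemma~\ref{lem:rot}. In $E\,Y_{\mu\nu}$ we integrate by parts in $z$ to remove the derivative from $h_j$. This leaves $E$ or $E\,h_j$, multiplied by test functions that do not depend on $\epsilon$, and dominated convergence applies again. The limit $\Lambda\to0$ and the conditions on $Q$ are as before. The counterterms enter $T_{\mu\nu}$ through $\bar c_{\mu\nu}$, which is independent of $\epsilon$, so the limit also exists without them. \qed

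\subsection{Proof of theorem~\ref{thm:5} (Convergence)}

The limits with non-zero total charge vanish, so let $Q=0$ and $n=2m$. The second hypothesis says that $0<\Omega\le1$. By the first, there is an $N_0$, depending only on $W$, such that the first and second derivatives of $\ln\Omega$ and $\Phi$, as well as the last term of~\eqref{eq:Y}, are bounded by $C(n+1)\rho^{N_0}$. Hence
\[
\|\Omega\psi\|_N\le C(n+1)^2\|\psi\|_{N+2N_0},
\]
and the argument of Section~\ref{sec:Mren} applies to every Schwartz function $\psi$.

The bounds~\eqref{eq:main} hold at $\theta=0$: for $E$ and the self terms the proof is unchanged, and for the pair terms we use Lemma~\ref{lem:rot}. After the integration by parts, the integrand of $(E\,Y_{\mu\nu})(\Omega\psi)$ is at most
\[
C(n+1)^2\,2^mM\Big(1+\sum_j\kappa_j\Big)\rho^{-4}\,\|\Omega\psi\|_{6+N_0},
\]
to which Lemma~\ref{lem:int} applies. Thus $\Omega E$ and $\Omega(B_{\mu\nu}+E\,Y_{\mu\nu})$ satisfy~\eqref{eq:main} with $\|\psi\|_{6+3N_0}$ in place of $\|\psi\|_6$. Counting signs as in Section~\ref{sec:Econv}, and including the term of order zero in $C_f$, we obtain~\eqref{eq:bound}.

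Replacing $g$ by $\lambda g$ multiplies $S_n(1)$ by $\lambda^n$. The denominator is then an entire function of $\lambda$ with value $1$ at $\lambda=0$, so its modulus is at least $\frac12$ for small $|\lambda|$. \qed

\subsection{Proof of theorem~\ref{thm:6} (Conservation)}

Let $\theta\to0$ in~\eqref{eq:ward}. The pair terms converge to their Minkowski values by Lemma~\ref{lem:rot}, and all other terms by dominated convergence. Hence~\eqref{eq:ward} also holds for $\tau=\ii$. For $Q=0$, we apply it to the admissible function $\Omega\psi$ with $\psi=g^{\otimes n}$.

It remains to add the contribution of $Y_{\mu\nu}$. The traceless part of the last term of~\eqref{eq:Y} has divergence
\[
\Big[\Box\,\partial'_\nu W+\tfrac12(\partial'_\nu-\partial_\nu)\,\partial\cdot\partial'W\Big]_{z'=z}=0,
\]
because $W$ is a symmetric bisolution. For the other terms, \eqref{eq:div} and $\Box\Phi=0$ give
\[
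\tau\,\partial^\mu\bar Y_{\mu\nu}=\beta^2\sum_j\sigma_j\,\delta(z-x_j)\,\partial_\nu\Phi(z)=-\sum_j\delta(z-x_j)\,\partial_\nu^{x_j}\ln\Omega.
\]
Therefore
\[
\tau\,(E\,\bar Y_{\mu\nu})(\partial^\mu f\otimes\Omega\psi)=\sum_j\int E\,f(x_j)\,\psi\,\partial_\nu^{x_j}\Omega\dd X.
\]
This cancels the terms of~\eqref{eq:ward} in which the derivative falls on $\Omega$. So~\eqref{eq:ward} holds for the full expectation values, that is, with $B_{\mu\nu}$ replaced by~\eqref{eq:mink} and $E$ by $\Omega E$. As in Section~\ref{sec:Econs}, it implies~\eqref{eq:order}. Summing over $n$, which Theorem~\ref{thm:5} allows, we obtain~\eqref{eq:cons}. \qed

\begin{thebibliography}{99}
\bibitem{DL} C. Deutsch and M. Lavaud, \emph{Equilibrium properties of a two-dimensional Coulomb gas}, Phys. Rev. A \textbf{9} (1974) 2598.
\bibitem{F} J. Fr\"ohlich, \emph{Classical and quantum statistical mechanics in one and two dimensions: two-component Yukawa and Coulomb systems}, Commun. Math. Phys. \textbf{47} (1976) 233.
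\bibitem{BR} D. Bahns and K. Rejzner, \emph{The quantum Sine-Gordon model in perturbative AQFT}, Commun. Math. Phys. \textbf{357} (2018) 421, arXiv:1609.08530.
\bibitem{BFR} D. Bahns, K. Fredenhagen and K. Rejzner, \emph{Local nets of von Neumann algebras in the Sine-Gordon model}, Commun. Math. Phys. \textbf{383} (2021) 1, arXiv:1712.02844.
\bibitem{FC} M. B. Fr\"ob and D. Cadamuro, \emph{Local operators in the Sine-Gordon model: $\partial_\mu\phi\,\partial_\nu\phi$ and the stress tensor}, arXiv:2205.09223, version of March 2025.
\bibitem{BK} H. Babujian and M. Karowski, \emph{Exact form factors in integrable quantum field theories: the sine-Gordon model (II)}, Nucl. Phys. B \textbf{620} (2002) 407.
\bibitem{FC2} M. B. Fr\"ob and D. Cadamuro, \emph{A quantum energy inequality in the Sine--Gordon model}, arXiv:2212.07377.
\bibitem{KVW} A. Karrila, T. Virtanen and C. Webb, \emph{Operator product expansions of derivative fields in the sine-Gordon model}, arXiv:2503.21326.
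\bibitem{GP} J. Gunson and L. S. Panta, \emph{Two-dimensional neutral Coulomb gas}, Commun. Math. Phys. \textbf{52} (1977) 295.
\bibitem{JSW} J. Junnila, E. Saksman and C. Webb, \emph{Imaginary multiplicative chaos: moments, regularity and connections to the Ising model}, Ann. Appl. Probab. \textbf{30} (2020) 2099, arXiv:1806.02118.
\bibitem{GuP} M. Gubinelli and P. Paulovics, \emph{Composite local observables of sine-Gordon via stochastic analysis}, arXiv:2611.14296.
\bibitem{C} E. R. Caianiello, \emph{Number of Feynman graphs and convergence}, Nuovo Cimento \textbf{3} (1956) 223.
\bibitem{Z} W. Zimmermann, \emph{The power counting theorem for Minkowski metric}, Commun. Math. Phys. \textbf{11} (1968) 1.
\bibitem{LS} J. H. Lowenstein and E. R. Speer, \emph{Distributional limits of renormalized Feynman integrals with zero-mass denominators}, Commun. Math. Phys. \textbf{47} (1976) 43.
\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.
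\end{thebibliography}

\end{document}
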